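\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Burkholder--Davis--Gundy constants]{Sharp Burkholder--Davis--Gundy constants and stochastic integration in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the constants in the two-sided $\gamma$-norm estimates for UMD-valued stochastic integrals depend on the moment $p\in(0,\infty)$. As $p\to\infty$, the best upper constant is $2\sqrt p+O(1)$ in every UMD space. The best constant in the reverse estimate is of order $\sqrt p$ times the type $2$ constant computed with $\lceil p\rceil$ vectors. The results hold for all continuous local martingales. They give Gaussian tails for stochastic convolutions, which answers a question of Veraar and Weis. The same method shows that the decoupling constants of a quasi-Banach space, when finite, are bounded for $p\ge1$. This solves a problem of Cox and Veraar.
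\end{abstract}

\maketitle

\section{Introduction}

Moment estimates for stochastic integrals are a basic tool in the analysis of stochastic PDEs. Often one also needs to know how the constants depend on the moment: growth of order $\sqrt p$, for instance, is what yields Gaussian tails.

Let $X$ be a UMD space and let $M$ be a cylindrical continuous local martingale on a Hilbert space $H$, with quadratic variation $[[M]]$ and operator density $Q_M$ in the sense of Veraar and Yaroslavtsev \cite{VY}. For a progressive $\mathcal L(H,X)$-valued process $\Phi$, regard $\Phi Q_M^{1/2}$ as a random operator $R:L^2(\R_+,[[M]];H)\to X$. The main result of \cite{VY}, Theorem 4.1, states that $\Phi$ is stochastically integrable if and only if $R$ is a.s.\ $\gamma$-radonifying, and that then $\zeta^*=\sup_t\|\int_0^t\Phi\ud M\|$ satisfies
\begin{equation}\label{eq:VY}
B_p^{-1}\big\|\,\|R\|_\gamma\big\|_p\le\|\zeta^*\|_p\le A_p\big\|\,\|R\|_\gamma\big\|_p,\qquad 0<p<\infty,
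\end{equation}
with unspecified constants depending on $p$ and $X$.

In this paper we sharpen both halves of \eqref{eq:VY}. With a constant $A$ depending only on $X$, we prove that
\begin{equation}\label{eq:intro1}
\|\zeta^*\|_p\le A\big\|\,\|R\|_\gamma\big\|_p+2\sqrt p\,\big\|\,\|R\|\,\big\|_p,\qquad 1\le p<\infty,
\end{equation}
and that for $u,s>0$
\begin{equation}\label{eq:intro2}
\P\big(\zeta^*>A\|R\|_\gamma+u,\ \|R\|\le s\big)\le e^{-u^2/(2s^2)}.
\end{equation}
Thus the geometry of $X$ enters only through a term whose constant is independent of $p$. The other term involves only the operator norm, which can be much smaller than the $\gamma$-norm. The factor $2$ in \eqref{eq:intro1} and the factor $\frac12$ in the exponent of \eqref{eq:intro2} are optimal for every $X$.

We also find the order of the best constants in \eqref{eq:VY} for all exponents and for each individual space:
\begin{equation}\label{eq:intro3}
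A_p\eqsim_X\sqrt{n_p},\qquad B_p\eqsim_X\sqrt{n_p}\,T_{n_p}(X),\qquad n_p:=\big\lceil p+\log(1+1/p)\big\rceil .
\end{equation}
Here $T_n(X)$ is the type $2$ constant of $X$ computed with $n$ vectors. These results, collected in Theorem \ref{main}, hold for all $X$-valued continuous local martingales. In particular, the existence of $[[M]]$ is not needed for them.

\medskip

We briefly describe earlier work. For Brownian integrators \eqref{eq:VY} goes back to van Neerven, Veraar and Weis \cite{NVW}; see \cite{CG,CV} for one-sided versions. Yaroslavtsev \cite{Yar} extended \eqref{eq:VY} to arbitrary UMD-valued local martingales (with $p\ge1$ if there are jumps). The case $p=1$ of his theorem is our starting point.

In the scalar case the growth $2\sqrt p$ is due to Davis \cite{Dav} and Carlen and Kr\'ee \cite{CK}. Building on work of Pinelis \cite{Pin}, Seidler \cite{Sei} obtained the order $\sqrt p$ in $2$-smooth spaces, with the larger norm of $L^2(\R_+;\gamma(H,X))$ in place of $\|R\|_\gamma$. See \cite[Appendix]{VW} for a refinement in $L^q$, $q\ge2$. For the $\gamma$-norm in a general UMD space, the best bound we know of is $A_p=O(p)$, obtained by extrapolation \cite{CV,Gei}. Veraar and Weis \cite[end of Section 4]{VW} raised the question whether $O(\sqrt p)$ holds, and with it Gaussian tails for stochastic convolutions. The survey \cite{NV} still records $O(p)$ as the best known order. We are not aware of earlier results on the optimal order of $B_p$ in general UMD spaces.

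A closely related problem concerns tangent sequences. Hitczenko \cite{Hit} proved that a real adapted sum is dominated in $L^p$ by its decoupled version, with a constant independent of $p\ge1$. Cox and Veraar \cite{CV} extended this to Hilbert spaces. For general (quasi-)Banach spaces with the decoupling property they obtained a bound of order $p$ and left open whether a uniform bound holds. Theorem \ref{thm:dec} shows that it does. Tail inequalities of a different kind for tangent processes, which characterize UMD, were recently given in \cite{BY}.

\medskip

The upper bounds rest on one observation. The $L^1$-inequality holds with the same constant under \emph{every} equivalent probability measure, and the cost of changing the measure is controlled by relative entropy. The use of entropy to prove concentration is due to Marton \cite{Mar} and Talagrand \cite{Tal}. Its Girsanov form appears in the work of F\"ollmer \cite{Fol}, Bou\'e and Dupuis \cite{BD} and Lehec \cite{Leh}; see \cite{BL} for a recent application to scalar stochastic integrals. Here we use this idea to extrapolate a martingale inequality from a single exponent. A localized entropy estimate then gives the constant $2$. Our stopping time arguments are variants of Burkholder's good-$\lambda$ method \cite{Bur}.

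\medskip

Outline:
\begin{itemize}
\item Section \ref{sec:prel} fixes notation and recalls the results we use.
\item Section \ref{sec:main} contains the main theorem and its proof.
\item Section \ref{sec:dec} treats decoupling and discrete time martingales.
\item Section \ref{sec:conv} gives the application to stochastic convolutions.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

All spaces are real, separable and nonzero. Continuous time filtrations satisfy the usual conditions. We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\Omega)$. The letters $c,C$ without indices denote positive absolute constants unless stated otherwise.

\subsection{Gaussian characteristics and type}
Let $V$ be a bounded nonnegative symmetric bilinear form on $X^*$. Following \cite{Yar}, put $\gamma(V)=(\E\|\xi\|^2)^{1/2}$ if $V$ is the covariance of a centered Gaussian vector $\xi$ in $X$, and $\gamma(V)=\infty$ otherwise. Put
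\[
\sigma(V)=\sup_{\|x^*\|\le1}V(x^*,x^*)^{1/2}\le\gamma(V).
\]
If $V(x^*,x^*)=\|R^*x^*\|^2$ for an operator $R$ from a Hilbert space into $X$, then $\gamma(V)=\|R\|_\gamma$ and $\sigma(V)=\|R\|$. Both $\gamma$ and $\sigma$ are monotone and subadditive in $V$. Moreover, if $V_n\le V$, $\gamma(V)<\infty$ and $V_n\to0$ pointwise, then $\gamma(V_n)\to0$. See \cite[Section 9.4]{HNVW} and \cite[Section 3]{Yar}.

Let $(\eps_j)$ be a Rademacher sequence, and let $T_n=T_n(X)$ be the least constant such that
\[
\E\Big\|\sum_{j=1}^n\eps_jx_j\Big\|^2\le T_n^2\sum_{j=1}^n\|x_j\|^2,\qquad x_1,\dots,x_n\in X.
\]
The sequence $(T_n)$ is nondecreasing, and $T_{mn}\le\sqrt m\,T_n$ by the triangle and Cauchy--Schwarz inequalities. Inserting random signs in a sum of independent Gaussian vectors does not change its law. Hence
\begin{equation}\label{eq:type}
\gamma(V_1+\dots+V_n)^2\le T_n^2\sum_{j=1}^n\gamma(V_j)^2 .
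\end{equation}

\subsection{Continuous local martingales in UMD spaces}
Let $X$ be a UMD space; in particular, $X$ is reflexive. Let $\mathcal M(X)$ be the class of all $X$-valued continuous local martingales starting at zero, on all filtered probability spaces. For $\zeta\in\mathcal M(X)$ put $\zeta_t^*=\sup_{s\le t}\|\zeta_s\|$. We use the following case of \cite[Theorem 1.1]{Yar}.

\begin{theorem}\label{thm:Yar}
For $\zeta\in\mathcal M(X)$ and $t\ge0$ there is a random bilinear form $V_t$ on $X^*$, a.s.\ bounded, such that $V_t(x^*,y^*)=[\lb\zeta,x^*\rb,\lb\zeta,y^*\rb]_t$ a.s.\ for all $x^*,y^*\in X^*$. Moreover, $\E\zeta_t^*\eqsim_X\E\gamma(V_t)$.
\end{theorem}

Fix a countable dense set $E\subseteq X^*$ which is a vector space over the rationals. By defining $V$ first on $E$ and extending, we may assume that a.s.\ $t\mapsto V_t(x^*,x^*)$ is continuous and increasing for all $x^*$. By localization $\gamma(V_t)<\infty$ a.s. The properties of $\gamma$ listed above show that
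\[
\Gamma_t:=\gamma(V_t),\qquad\sigma_t:=\sigma(V_t)
\]
are continuous increasing adapted processes. We write $\zeta^*$, $\Gamma=\Gamma(\zeta)$ and $\sigma=\sigma(\zeta)$ for the limits as $t\to\infty$. We call $\zeta$ \emph{bounded} if $\zeta^*+\Gamma\in L^\infty(\Omega)$. Every $\zeta\in\mathcal M(X)$ becomes bounded after stopping when $\zeta_t^*+\Gamma_t$ reaches $n$.

If $\zeta=\int\Phi\ud M$ is as in the introduction, then $V_t(x^*,x^*)=\int_0^t\|Q_M^{1/2}\Phi^*x^*\|^2\ud[[M]]$ by \cite[Section 3.4]{VY}. Therefore
\begin{equation}\label{eq:dict}
\Gamma=\|R\|_\gamma,\qquad\sigma=\|R\|.
\end{equation}

Let $\rho$ be a stopping time with $\P(\rho<\infty)>0$. By $\zeta$ \emph{restarted at} $\rho$ we mean the process $\zeta_{\rho+t}-\zeta_\rho$ on $\{\rho<\infty\}$, with the measure $\P(\cdot\,|\,\rho<\infty)$ and the filtration $(\F_{\rho+t})$. It belongs to $\mathcal M(X)$, and its covariation form is $V_{\rho+t}-V_\rho$.

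\section{Sharp estimates for continuous local martingales}\label{sec:main}

Throughout this section $X$ is a UMD space. For $0<p<\infty$ let $A_p$ and $B_p$ be the least constants such that
\[
\|\zeta^*\|_p\le A_p\|\Gamma\|_p,\qquad\|\Gamma\|_p\le B_p\|\zeta^*\|_p,\qquad\zeta\in\mathcal M(X).
\]
Put $A=A_1$ and $B=B_1$. These are positive, and finite by Theorem \ref{thm:Yar}. The integer $n_p$ from \eqref{eq:intro3} is of order $p$ as $p\to\infty$ and of order $\log(1/p)$ as $p\to0$.

\subsection{The main result}

\begin{theorem}\label{main}
Let $X$ be a UMD space and $\zeta\in\mathcal M(X)$.
\begin{enumerate}
\item For all $1\le p<\infty$,
\[
\|\zeta^*\|_p\le A\|\Gamma\|_p+2\sqrt p\,\|\sigma\|_p .
\]
\item For all $u,s>0$,
\[
\P(\zeta^*>A\Gamma+u,\ \sigma\le s)\le e^{-u^2/(2s^2)} .
\]
\item For all $1\le p<\infty$,
\[
2\sqrt p-8\le A_p\le2\sqrt p+A .
\]
\item There is an absolute constant $c>0$ such that for all $0<p<\infty$,
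\begin{align*}
c\,(A+\sqrt{n_p})&\le A_p\le4e\,(A+\sqrt{2n_p}),\\
c\sqrt{n_p}\,T_{n_p}&\le B_p\le8e^2B\sqrt{n_p}\,T_{n_p}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:dict}, assertions (1) and (2) contain \eqref{eq:intro1} and \eqref{eq:intro2}. The lower bounds $2\sqrt p-8$, $c\sqrt{n_p}$ and $c\sqrt{n_p}\,T_{n_p}$ will be obtained from integrals with respect to a single real Brownian motion. Hence (3) and \eqref{eq:intro3} also hold for the best constants in \eqref{eq:VY}. A Brownian motion on $[0,1]$ shows that the factor $\frac12$ in the exponent in (2) cannot be increased.
\end{remark}

The next three subsections prepare the proof, which is given in Subsection \ref{subsec:proof}.

\subsection{Change of measure}
A \emph{weight} is a positive $\F_\infty$-measurable random variable $Z$ such that $Z$ and $1/Z$ are bounded. Let $Z_t=\E(Z|\F_t)$ be the associated c\`adl\`ag martingale, let $Z^c$ be its continuous martingale part, and set
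\[
L_t=\int_0^tZ_{s-}^{-1}\ud Z^c_s .
\]
Then $L$ is a continuous martingale with $\E[L]_\infty<\infty$.

\begin{lemma}\label{lem:drift}
Let $\zeta\in\mathcal M(X)$ be bounded and let $Z$ be a weight. There is a random variable $b^*\ge0$ such that
\begin{equation}\label{eq:drift}
\E Z\zeta^*\le A\,\E Z\Gamma+\E Zb^*,
\end{equation}
and a.s.
\begin{equation}\label{eq:b}
b^*\le\sigma[L]_\infty^{1/2},\qquad b^*\le\Big(2\sigma\int_0^\infty\sigma_t\ud[L]_t\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Outside one null set, $x^*\mapsto[L,\lb\zeta,x^*\rb]_t$ is additive on $E$ for all $t$. By the Kunita--Watanabe inequality, for $s\le t$,
\[
\big|[L,\lb\zeta,x^*\rb]_t-[L,\lb\zeta,x^*\rb]_s\big|\le\sigma\|x^*\|\,([L]_t-[L]_s)^{1/2}.
\]
Since $X$ is reflexive and separable, there is a continuous adapted $X$-valued process $b$ with $\lb b_t,x^*\rb=[L,\lb\zeta,x^*\rb]_t$ for $x^*\in E$. Put $b^*=\sup_t\|b_t\|$. The first bound in \eqref{eq:b} is immediate.

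For the second, let $x^*\in E$ with $\|x^*\|\le1$ and put $N=\lb\zeta,x^*\rb$. Then $[N]_s^{1/2}\le\sigma_s$. For $\delta>0$, the Kunita--Watanabe inequality gives
\[
|\lb b_t,x^*\rb|^2\le\int_0^\infty\frac{\ud[N]_s}{[N]_s^{1/2}+\delta}\int_0^\infty(\sigma_s+\delta)\ud[L]_s\le2\sigma\int_0^\infty(\sigma_s+\delta)\ud[L]_s .
\]
Let $\delta\downarrow0$ and take the supremum over $x^*$ and $t$.

Now let $\widetilde\P=Z\P/\E Z$. By Girsanov's theorem \cite[Theorem III.3.11]{JS}, each $\lb\zeta-b,x^*\rb$ with $x^*\in E$ is a continuous $\widetilde\P$-local martingale, with the same quadratic variation as $\lb\zeta,x^*\rb$. Stopping when $\|\zeta-b\|$ reaches $n$ and using the density of $E$, we see that $\zeta-b\in\mathcal M(X)$ under $\widetilde\P$, with covariation form $V$. By the definition of $A$ we have $\widetilde\E(\zeta-b)^*\le A\,\widetilde\E\Gamma$, and \eqref{eq:drift} follows.
\end{proof}

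For $a,z>0$ put $\varphi_a(z)=z\log(z/a)-z+a$. This function is nonnegative and convex, with $\varphi_a''(z)=1/z$. The next lemma is a localized form of the classical bound of the energy of a Girsanov drift by the entropy.

\begin{lemma}\label{lem:ent}
For every weight $Z$, stopping time $\tau$ and constant $a>0$,
\[
\tfrac12\,\E Z\big([L]_\infty-[L]_\tau\big)\le\E\one_{\{\tau<\infty\}}\varphi_a(Z).
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\varphi_a(Z_t)$ on $(\tau,\infty)$. The stochastic integral is an $L^2$-bounded martingale, and the jump terms are nonnegative by convexity. Therefore
\[
\E\one_{\{\tau<\infty\}}\big(\varphi_a(Z)-\varphi_a(Z_\tau)\big)\ge\tfrac12\E\int_\tau^\infty\frac{\ud[Z^c]_s}{Z_{s-}}=\tfrac12\E\int_\tau^\infty Z_{s-}\ud[L]_s .
\]
Since $[L]$ is continuous and adapted, the last expectation equals $\E Z([L]_\infty-[L]_\tau)$. Finally, $\varphi_a(Z_\tau)\ge0$.
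\end{proof}

\subsection{Tails and moments}
In this subsection $(F,G)$ denotes either the pair of functionals $(\zeta^*,\Gamma(\zeta))$ or the pair $(\Gamma(\zeta),\zeta^*)$. We write $F_t,G_t$ for their running versions. Let $C_p$ be the least constant in $\|F(\zeta)\|_p\le C_p\|G(\zeta)\|_p$, so that $C_p$ is $A_p$ or $B_p$.

\begin{lemma}\label{lem:up}
Let $0<p<\infty$ and $K>0$. Suppose that $\P(F(\eta)>K)\le e^{-n_p}$ for all $\eta\in\mathcal M(X)$ with $G(\eta)\le1$ a.s. Then $C_p\le4eK$.
\end{lemma}

\begin{proof}
By stopping, it suffices to consider bounded $\zeta$. Fix $\lambda>0$ and let $\rho=\inf\{t:F_t(\zeta)>\lambda\}$, so that $\{\rho<\infty\}=\{F(\zeta)>\lambda\}$. If this event is not null, let $\eta$ be $\zeta$ restarted at $\rho$. For both choices of $(F,G)$,
\[
F(\zeta)\le\lambda+F(\eta),\qquad G(\eta)\le2G(\zeta).
\]
Let $\eta'$ be $\eta$ stopped when $G_t(\eta)$ first exceeds $\lambda/K$. On $\{F(\zeta)>2\lambda,\ 2KG(\zeta)\le\lambda\}$ we have $\eta'=\eta$ and $F(\eta')>\lambda$. The hypothesis, applied to $K\eta'/\lambda$, gives
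\[
\P(F(\zeta)>2\lambda)\le e^{-n_p}\P(F(\zeta)>\lambda)+\P(2KG(\zeta)>\lambda).
\]
Integration against $p\lambda^{p-1}\ud\lambda$ yields $(2^{-p}-e^{-n_p})\E F(\zeta)^p\le(2K)^p\E G(\zeta)^p$. It remains to note that
\[
2^{-p}-e^{-n_p}\ge2^{-p}-e^{-p}\frac p{1+p}\ge\frac{2^{-p}}{1+p}\ge(2e)^{-p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
Suppose that some $\eta\in\mathcal M(X)$ satisfies $G(\eta)\le1$ a.s.\ and $\P(F(\eta)>K)>\delta$, where $0<\delta<1$. Then $C_p\ge K\delta^{1/p}$ for all $p$, and $C_p\ge K/4$ for $p\le\delta$.
\end{lemma}

\begin{proof}
The first bound is Chebyshev's inequality. For the second, we may assume after stopping that $\eta$ is constant from some deterministic time $t_0$ on. Note that $\eta$ is a martingale, since $\E\eta^*<\infty$.

On a product space take independent copies $\eta^0,\eta^1,\dots$ of $\eta$ and of its filtration, and run the $k$-th copy during $[kt_0,(k+1)t_0]$. Let $N$ be the first $k$ with $F(\eta^k)>K$, and put
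\[
\zeta_t=\sum_{k\ge0}2^k\one_{\{N\ge k\}}\,\eta^k_{(t-kt_0)^+}.
\]
The event $\{N\ge k\}$ is known at time $kt_0$, so $\zeta\in\mathcal M(X)$. If $\eta$ is an integral with respect to a real Brownian motion, then so is $\zeta$. Almost surely,
\[
G(\zeta)\le2^{N+1},\qquad F(\zeta)\ge\tfrac12\,2^NF(\eta^N)\ge2^{N-1}K .
\]
Also $\P(N\ge k)\le(1-\delta)^k$, and $2^p(1-\delta)<1$ for $p\le\delta$. Hence $\E2^{pN}<\infty$, and $C_p\ge K/4$ follows.
\end{proof}

\subsection{Two extremal examples}
Let $W$ be a real Brownian motion. The first example makes $\Gamma$ large while the martingale stays in the unit ball.

\begin{example}\label{ex:type}
There is an absolute constant $q\in(0,1)$ such that for each $n\ge1$ some $\eta=\int\Phi\ud W$ satisfies
\[
\eta^*\le1,\qquad\P\big(\Gamma(\eta)>\tfrac12\sqrt n\,T_n\big)\ge q^{2n}.
\]
Indeed, choose $x_1,\dots,x_n$ with $\sum\|x_i\|^2=n$ and $\E\|\sum\eps_ix_i\|^2>\frac12nT_n^2$. Put $V=\sum x_i\otimes x_i$. By Jensen's inequality,
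\[
\gamma(V)^2\ge\tfrac2\pi\,\E\Big\|\sum\eps_ix_i\Big\|^2>\tfrac14nT_n^2 .
\]
We now use a standard splitting device: replace each nonzero $x_i$ by $m_i=\lceil\|x_i\|^2\rceil$ copies of $x_i/\sqrt{m_i}$. This gives vectors $y_1,\dots,y_m$ in the unit ball, with $m\le2n$ and $\sum y_j\otimes y_j=V$.

Let $\tau=\inf\{t:|W_t|=1\}$, $s_0=0$ and $s_j=\inf\{t\ge s_{j-1}+1:W_t=0\}$. Put
\[
\Phi=\one_{[0,\tau]}\sum_{j=1}^m\one_{(s_{j-1},s_j]}\,y_j .
\]
For $t\le\tau$ we have $\eta_t=W_ty_j$ if $t\in[s_{j-1},s_j]$ with $j\le m$, and $\eta_t=0$ if $t\ge s_m$. Thus $\eta^*\le1$. By the strong Markov property $\P(s_m<\tau)=q^m$, where $q=\P(s_1<\tau)>0$. On this event the terminal covariation form of $\eta$ is $\sum(s_j-s_{j-1})\,y_j\otimes y_j\ge V$.
\end{example}

The second example is the square root boundary familiar from \cite{Dav}. We include the estimate that we need.

\begin{example}\label{ex:Davis}
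Let $p>16$, $a=2\sqrt{p-\pi^2}-1$ and $\tau=\inf\{t\ge1:W_t\le a\sqrt t\}$. We claim that $\E\tau^{p/2}=\infty$.

The process $U_s=e^{-s/2}W_{e^s}$ is an Ornstein--Uhlenbeck process with drift $-U/2$. Let $w$ be a Brownian motion with the same standard normal initial law. On $[0,s]$ the law of $U$ has the density
\[
\exp\Big(-\tfrac14(w_s^2-w_0^2-s)-\tfrac18\int_0^sw_v^2\ud v\Big)
\]
with respect to the law of $w$. Since $e^{\pi^2s/2}\sin(\pi(w_s-a))$ is a martingale, $w$ stays in $(a,a+1)$ up to time $s$ with probability at least $c_ae^{-\pi^2s/2}$, where $c_a>0$. Consequently
\[
\P(\tau>e^s)\ge c_a'\exp\big(-s(\pi^2/2+(a+1)^2/8)\big)=c_a'e^{-ps/2},
\]
which proves the claim.

Take a unit vector $x$ and $\zeta_t=W_{t\wedge\tau\wedge k}\,x$, where $k\ge1$. Then $\Gamma=(\tau\wedge k)^{1/2}$, and $\zeta^*\ge a\Gamma$ on $\{\tau>1\}$. Thus $\E(\zeta^*)^p\ge a^p(\E\Gamma^p-1)$. Letting $k\to\infty$ we obtain $A_p\ge a\ge2\sqrt p-8$.
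\end{example}

\subsection{Proof of Theorem \ref{main}}\label{subsec:proof}

\begin{proof}[Proof of \textup{(1)}]
For $p=1$ this follows from the definition of $A$. Let $p>1$ and $p'=p/(p-1)$. By stopping and scaling we may assume that $\zeta$ is bounded and $\|\sigma\|_p=1$. Let $Z$ be a weight with $\|Z\|_{p'}\le1$.

For $u>0$ put $\tau_u=\inf\{t:\sigma_t>u\}$. Then $\{\tau_u<\infty\}=\{\sigma>u\}$ and
\[
\int_0^\infty\sigma_t\ud[L]_t=\int_0^\infty\big([L]_\infty-[L]_{\tau_u}\big)\ud u .
\]
We apply Lemma \ref{lem:ent} with $\tau=\tau_u$ and $a=u^{p-1}$ and integrate in $u$. This gives
\[
\tfrac12\,\E Z\int_0^\infty\sigma_t\ud[L]_t\le\E\int_0^\sigma\varphi_{u^{p-1}}(Z)\ud u .
\]
On $\{\sigma>0\}$, direct integration and the inequality $\log y\le(p-1)(y^{1/(p-1)}-1)$ yield
\begin{align*}
\int_0^\sigma\varphi_{u^{p-1}}(Z)\ud u&=\sigma Z\log\frac Z{\sigma^{p-1}}+(p-2)\sigma Z+\frac{\sigma^p}p\\
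&\le(p-1)Z^{p'}+\frac{\sigma^p}p .
\end{align*}
Hence $\E Z\int_0^\infty\sigma_t\ud[L]_t\le2p$. Also $\E Z\sigma\le1$ by H\"older's inequality. The second bound in \eqref{eq:b} and the Cauchy--Schwarz inequality now give
\[
\E Zb^*\le(2\,\E Z\sigma)^{1/2}\Big(\E Z\int_0^\infty\sigma_t\ud[L]_t\Big)^{1/2}\le2\sqrt p .
\]
By \eqref{eq:drift}, $\E Z\zeta^*\le A\|\Gamma\|_p+2\sqrt p$. To finish, let $Z$ be $(\zeta^*+\delta)^{p-1}$, normalized in $L^{p'}$, and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $\theta>0$ and $Y=\theta(\zeta^*-A\Gamma)-\frac12\theta^2\sigma^2$. Suppose first that $\zeta$ is bounded. Then $Z=e^Y/\E e^Y$ is a weight with mean one. The first bound in \eqref{eq:b} gives $\theta b^*\le\frac12\theta^2\sigma^2+\frac12[L]_\infty$. By \eqref{eq:drift} and Lemma \ref{lem:ent} with $\tau=0$ and $a=1$,
\[
\E ZY\le\tfrac12\E Z[L]_\infty\le\E Z\log Z=\E ZY-\log\E e^Y .
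\]
Thus $\E e^Y\le1$. By stopping and Fatou's lemma, every $\zeta\in\mathcal M(X)$ satisfies
\[
\E\,\one_{\{\Gamma<\infty\}}\exp\big(\theta(\zeta^*-A\Gamma)-\tfrac12\theta^2\sigma^2\big)\le1 .
\]
Now take $\theta=u/s^2$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
The upper bound follows from (1), since $\sigma\le\Gamma$. The lower bound is trivial for $p\le16$, and is Example \ref{ex:Davis} for $p>16$.
\end{proof}

\begin{proof}[Proof of \textup{(4)}]
\emph{Step 1: Upper bound for $A_p$.} If $\Gamma(\eta)\le1$, then (2) gives $\P(\eta^*>A+\sqrt{2n_p})\le e^{-n_p}$. Apply Lemma \ref{lem:up}.

\smallskip
\emph{Step 2: Upper bound for $B_p$.} Let $\eta^*\le1$ and let $V$ be the covariation form of $\eta$. Put $\rho_0=0$ and
\[
\rho_j=\inf\{t\ge\rho_{j-1}:\gamma(V_t-V_{\rho_{j-1}})>2eB\}.
\]
The process $\eta$ restarted at $\rho_{j-1}$ has norm at most $2$, so its $\Gamma$ has expectation at most $2B$. By Markov's inequality, $\P(\rho_j<\infty)\le e^{-1}\P(\rho_{j-1}<\infty)$. Hence $\P(\rho_n<\infty)\le e^{-n}$.

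On $\{\rho_n=\infty\}$, each $V_t$ is the sum of the $n$ forms $V_{t\wedge\rho_j}-V_{t\wedge\rho_{j-1}}$. By continuity, each of these has Gaussian characteristic at most $2eB$. So \eqref{eq:type} gives
\[
\P\big(\Gamma(\eta)>2eB\sqrt n\,T_n\big)\le e^{-n}.
\]
Apply Lemma \ref{lem:up} with $n=n_p$.

\smallskip
\emph{Step 3: $A_p\ge cA$.} Note that $n_1=2$. There is an $\eta$ with $\Gamma(\eta)\le1$ and $\P(\eta^*>A/(8e))>e^{-2}$, because otherwise Lemma \ref{lem:up} with $p=1$ would give $A\le A/2$. Now apply Lemma \ref{lem:low} with $\delta=e^{-2}$, using its first bound for $p\ge\delta$ and its second bound for $p\le\delta$.

\smallskip
\emph{Step 4: The remaining lower bounds.} Put $\psi(n)=\sqrt n$ when $C_p=A_p$, and $\psi(n)=\sqrt n\,T_n$ when $C_p=B_p$. In both cases $\psi$ is increasing and $\psi(mn)\le m\psi(n)$.

There is an absolute constant $c_1\ge1$ such that, for each $n$, the hypothesis of Lemma \ref{lem:low} holds with $K=\psi(n)/2$ and $\delta=e^{-c_1n}$. For $A_p$ take $\eta_t=W_{t\wedge1}x$ with $\|x\|=1$, and for $B_p$ take Example \ref{ex:type}.

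If $p\ge e^{-c_1}$, then $n_p\le Cp$. With $n=n_p$ we obtain
\[
C_p\ge\tfrac12\psi(n_p)e^{-c_1n_p/p}\ge c\,\psi(n_p).
\]
If $p<e^{-c_1}$, take $n=\lfloor c_1^{-1}\log(1/p)\rfloor\ge1$. Then $p\le e^{-c_1n}$, so $C_p\ge\psi(n)/8$. Moreover $n_p\le3+\log(1/p)\le(3+2c_1)n$, and again $C_p\ge c\,\psi(n_p)$. Together with Step 3 this proves (4).
\end{proof}

\subsection{Further consequences}
The growth of $A_p$ is the same in all UMD spaces, whereas that of $B_p$ detects the type.

\begin{corollary}
Let $X$ be a UMD space.
\begin{enumerate}
\item $B_p=O(\sqrt p)$ as $p\to\infty$ if and only if $X$ has type $2$.
\item If $X$ has type $r\in(1,2]$, then $B_p\lesssim_{X,r}n_p^{1/r}$. In particular, $B_p=o(p)$ as $p\to\infty$ in every UMD space.
\item If $X$ is an infinite dimensional $L^q$-space with $1<q<\infty$, then $B_p\eqsim_qn_p^{1/\min(q,2)}$ for all $0<p<\infty$.
\end{enumerate}
\end{corollary}

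\begin{proof}
We use Theorem \ref{main}(4). Type $2$ means that $\sup_nT_n<\infty$. Type $r$ gives $T_n\lesssim_{X,r}n^{1/r-1/2}$ by H\"older's inequality, and every UMD space has some type $r>1$ (see \cite[Chapter 7]{HNVW}). Finally, $L^q$ has type $\min(q,2)$, and for $q<2$ disjointly supported unit vectors give $T_n\ge n^{1/q-1/2}$.
\end{proof}

\section{Decoupling with constants independent of $p$}\label{sec:dec}

The change of measure also works in discrete time, where no martingale property or continuity is needed. In this section $X$ is an $r$-Banach space with $0<r\le1$, that is, $\|x+y\|^r\le\|x\|^r+\|y\|^r$. By the Aoki--Rolewicz theorem this covers all quasi-Banach spaces up to renorming. With $\kappa=2^{1/r}$ we have $\|x+y\|\le\kappa\max(\|x\|,\|y\|)$.

\subsection{Definitions and result}
Let $(d_k)_{k=1}^N$ be an $X$-valued sequence adapted to $(\F_k)_{k=0}^N$, with $\F_0$ trivial. Let $\mu_k(\omega,\cdot)$ be the conditional law of $d_k$ given $\F_{k-1}$. Equip $\Omega\times X^N$ with the measure
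\[
\P(\mathrm d\omega)\,\mu_1(\omega,\mathrm dx_1)\cdots\mu_N(\omega,\mathrm dx_N).
\]
The coordinates $e_k=x_k$ form the \emph{decoupled tangent sequence}. Put $f_k=d_1+\dots+d_k$ and $g_k=e_1+\dots+e_k$. A star denotes the maximum of the norms of a sequence. Let $D_p(X)$ be the least constant such that $\|f_N\|_p\le D_p(X)\|g_N\|_p$ for all such sequences in $L^p$. Clearly $D_p(X)\ge1$.

By \cite{CV}, $D_p(X)$ is finite either for all $p\in(0,\infty)$ or for none. It is finite for UMD spaces and also for $L^q$ with $0<q\le1$.

\begin{theorem}\label{thm:dec}
There is a constant $C_r$ depending only on $r$ such that every $r$-Banach space $X$ satisfies
\[
D_p(X)\le C_rD_r(X),\qquad1\le p<\infty .
\]
In particular, $\sup_{p\ge1}D_p(X)\le C\,D_1(X)$ for every Banach space $X$.
\end{theorem}

We will use two standard facts; see \cite[Section 2]{CV}. The first is L\'evy's inequality: the partial sums $S_k$ of independent symmetric random variables satisfy
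\begin{equation}\label{eq:levy}
\P(S^*>t)\le2\P(\|S_N\|>2t/\kappa).
\end{equation}
The second is the comparison of tangent maxima:
\begin{equation}\label{eq:tan}
\P(d^*>t)\le2\P(e^*>t),\qquad\P(e^*>t)\le2\P(d^*>t).
\end{equation}
From now on we assume that $D:=D_r(X)<\infty$.

\subsection{An exponential inequality}
For real sequences one has the elementary identity $\E[e^{f_N}/\E(e^{g_N}|\F_N)]=1$ (cf.\ \cite[Chapter 6]{dlPG}). The following lemma replaces it in the vector-valued case.

\begin{lemma}\label{lem:exp}
If the $d_k$ are bounded and $\theta>0$, then
\[
\E\,\frac{\exp(\theta D^{-r}\|f_N\|^r)}{\E\big(\exp(\theta\|g_N\|^r)\,\big|\,\F_N\big)}\le1 .
\]
\end{lemma}

\begin{proof}
Put $h(x)=\theta\|x_1+\dots+x_N\|^r$ and $\mu=\mu_1\otimes\dots\otimes\mu_N$, and let
\[
\Lambda=\log\int e^h\ud\mu,\qquad Y=\theta D^{-r}\|f_N\|^r-\Lambda .
\]
The variable $Y$ is bounded and $\F_N$-measurable, and we must show that $\E e^Y\le1$. Let $Z=e^Y/\E e^Y$, $Z_k=\E(Z|\F_k)$ and $\widetilde\P=Z\P$.

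Choose an $\F_{k-1}\otimes\mathcal B(X)$-measurable function $q_k$, bounded above and bounded away from zero, such that
\[
q_k(\cdot,d_k)=\E\big(Z_k/Z_{k-1}\,\big|\,\F_{k-1}\vee\sigma(d_k)\big).
\]
For $U\in\F_{k-1}$ and a Borel set $O\subseteq X$,
\[
\widetilde\P(U\cap\{d_k\in O\})=\E\,\one_UZ_{k-1}\one_O(d_k)q_k(\cdot,d_k)=\widetilde\E\,\one_U\int_Oq_k\ud\mu_k .
\]
So $\nu_k=q_k\mu_k$ is the conditional law of $d_k$ given $\F_{k-1}$ under $\widetilde\P$. Let $\nu=\nu_1\otimes\dots\otimes\nu_N$. The definition of $D$, applied under $\widetilde\P$, gives
\begin{equation}\label{eq:d1}
\widetilde\E\,\theta D^{-r}\|f_N\|^r\le\widetilde\E\int h\ud\nu .
\end{equation}

Put $H_k=\int\log q_k\ud\nu_k$. By Jensen's inequality, for almost every $\omega$,
\begin{equation}\label{eq:d2}
\int h\ud\nu-\sum_{k=1}^NH_k=\int\log\frac{e^{h(x)}}{\prod_kq_k(x_k)}\,\nu(\mathrm dx)\le\Lambda .
\end{equation}
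The conditional Jensen inequality for $\phi(z)=z\log z$ gives
\[
\widetilde\E H_k=\E Z_{k-1}\phi(q_k(\cdot,d_k))\le\E Z_{k-1}\phi(Z_k/Z_{k-1})=\widetilde\E\log(Z_k/Z_{k-1}).
\]
Since $Z_0=1$, summing gives $\sum_k\widetilde\E H_k\le\widetilde\E\log Z$. Combining this with \eqref{eq:d1} and \eqref{eq:d2}, we obtain $\widetilde\E Y\le\widetilde\E\log Z=\widetilde\E Y-\log\E e^Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dec}}
We pass from Lemma \ref{lem:exp} to moments by stopping the conditional $L^p$-norm of $g$, as in \cite{CV,Hit}.

\begin{proof}
Fix $p\ge1$ and a sequence $(d_k)$ in $L^p$.

\smallskip
\emph{Step 1: Symmetric conditional laws.} Assume that the $\mu_k$ are a.s.\ symmetric. Put
\[
w_k=\E\Big(\max_{j\le k}\|g_j\|^p\,\Big|\,\F_N\Big)^{1/p}.
\]
This sequence is increasing. It is also predictable, because $w_k$ is a function of $\mu_1,\dots,\mu_k$. Let $\vartheta$ be the constant of Lemma \ref{lem:tech}, which depends only on $r$. Define $s$ and $\beta\ge1$ by
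\[
e^{-s}=\tfrac12\,3^{-1/r},\qquad\beta^r=(2+s)D^r/\vartheta .
\]
Fix $\lambda>0$ and put $\ell=\lambda/\beta$. With $\min\varnothing=\infty$, let
\[
\rho=\min\{k:\|f_k\|>\lambda\},\qquad\tau=\min\{k:\|f_k\|>3^{1/r}\lambda\}.
\]
The sequence $v_k=\one_{\{\rho<k\le\tau,\ w_k\le\ell\}}$ is predictable. Therefore the decoupled tangent sequence of
\[
d_k'=\ell^{-1}v_kd_k\one_{\{\|d_k\|\le\ell\}}\qquad\text{is}\qquad e_k'=\ell^{-1}v_ke_k\one_{\{\|e_k\|\le\ell\}} .
\]
Let $f_N'$ and $g_N'$ be their sums.

For fixed $\omega$, apply Lemma \ref{lem:tech} to the variables $e_k/\ell$ with $w_k\le\ell$. The sets $U_k$ are the closed unit ball if $v_k=1$, and empty otherwise. We obtain
\[
\E\big(\exp(\vartheta p\|g_N'\|^r)\,\big|\,\F_N\big)\le e^{2p}.
\]
Now condition on a non-null event $\{\rho=j\}$. The conditional laws of the $d_k'$ do not change on this event: for $k>j$ it belongs to $\F_{k-1}$, and for $k\le j$ we have $v_k=0$ on it. Lemma \ref{lem:exp} and Markov's inequality therefore give
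\[
\P(\|f_N'\|>\beta\,|\,\rho=j)\le\exp\big(2p-\vartheta p\beta^r/D^r\big)=e^{-sp}.
\]

Consider the event $\{f^*>3^{1/r}\lambda,\ w_N\vee d^*\le\ell\}$. On it we have $\ell f_N'=f_\tau-f_\rho$ and $\|f_\rho\|^r\le\lambda^r+\ell^r\le2\lambda^r$. Hence $\|f_N'\|>\beta$. Summing over $j$ gives
\[
\P(f^*>3^{1/r}\lambda)\le e^{-sp}\P(f^*>\lambda)+\P\big(\beta(w_N\vee d^*)>\lambda\big).
\]
Since $e^{-sp}\le\frac12\,3^{-p/r}$, integration yields
\[
\|f^*\|_p\le2\cdot3^{1/r}\beta\,\|w_N\vee d^*\|_p .
\]
Finally, $\|w_N\|_p=\|g^*\|_p$. By \eqref{eq:tan} we have $\|d^*\|_p\le2\|e^*\|_p\le2\kappa\|g^*\|_p$. By \eqref{eq:levy}, applied conditionally, $\|g^*\|_p\le\kappa\|g_N\|_p$. Thus $\|f_N\|_p\le C_r'D\|g_N\|_p$, with $C_r'$ depending only on $r$.

\smallskip
\emph{Step 2: The general case.} Let $\mathcal G_k=\F_k\vee\sigma(e_1,\dots,e_k)$. By construction, the conditional law of $(d_k,e_k)$ given $\mathcal G_{k-1}$ is $\mu_k\otimes\mu_k$. So $(d_k-e_k)$ has symmetric conditional laws with respect to $(\mathcal G_k)$. Its decoupled sum has the law of the difference of two conditionally independent copies of $g_N$. By Step 1,
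\[
\|f_N\|_p^r\le\|f_N-g_N\|_p^r+\|g_N\|_p^r\le\big(2(C_r'D)^r+1\big)\|g_N\|_p^r .
\]
Since $D\ge1$, the theorem follows.
\end{proof}

\subsection{Martingales with jumps}
Theorem \ref{thm:dec} transfers upper moment bounds from independent to adapted sequences without changing their order in $p$. As an example we give a discrete counterpart of Theorem \ref{main}(1).

\begin{corollary}
Let $X$ be a Banach space with $D_1(X)<\infty$, let $p\ge2$, and let $(d_k)_{k=1}^N$ be a martingale difference sequence in $L^p(\Omega;X)$. Put
\[
m=\E\big(\|g_N\|\,\big|\,\F_N\big),\qquad v^2=\sup_{\|x^*\|\le1}\sum_{k=1}^N\int\lb x,x^*\rb^2\mu_k(\mathrm dx).
\]
Then
\[
\|f^*\|_p\le C\,D_1(X)\big(\|m\|_p+\sqrt p\,\|v\|_p+p\,\|d^*\|_p\big).
\]
\end{corollary}

\begin{proof}
Given $\F_N$, the $e_k$ are independent and centered. The moment form of Talagrand's inequality \cite[Proposition 3.1]{GLZ} states that
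\[
\E\big(\|g_N\|^p\,\big|\,\F_N\big)^{1/p}\le C\Big(m+\sqrt p\,v+p\,\E\big((e^*)^p\,\big|\,\F_N\big)^{1/p}\Big).
\]
Take $L^p$-norms and use Doob's inequality, Theorem \ref{thm:dec} and \eqref{eq:tan}.
\end{proof}

\section{Stochastic convolutions and cylindrical noise}\label{sec:conv}

Let $X$ be a UMD space with Pisier's property $(\alpha)$. Let $(S(t))_{t\ge0}$ be a semigroup on $X$ whose negative generator has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Let $M$ be as in the introduction and let $\Phi$ be stochastically integrable with respect to $M$. This is the setting of \cite[Section 5]{VY}. Put
\[
u(t)=\int_0^tS(t-s)\Phi(s)\ud M(s),\qquad\Lambda=\|\Phi Q_M^{1/2}\|_{\gamma(L^2(\R_+,[[M]];H),X)} .
\]
For cylindrical Brownian motion, the next result gives the tail estimates asked for in \cite{VW}.

\begin{theorem}
There is a constant $K$, depending only on $X$ and $S$, such that the continuous version of $u$ satisfies, for all $p\ge1$ and $\lambda,s>0$,
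\[
\|u^*\|_p\le K\sqrt p\,\|\Lambda\|_p,\qquad\P(u^*>\lambda,\ \Lambda\le s)\le2\exp\Big(-\frac{\lambda^2}{Ks^2}\Big).
\]
\end{theorem}

\begin{proof}
We use the Fr\"ohlich--Weis dilation in the form recalled in \cite[Sections 2 and 4]{VW}. There are a UMD space $Y$, an isomorphic embedding $J:X\to Y$, a bounded projection $P$ onto $JX$, and a $\gamma$-bounded strongly continuous group $U$ of isometries of $Y$, such that $JS(t)=PU(t)J$ for $t\ge0$.

By the $\gamma$-multiplier theorem \cite[Section 9.5]{HNVW} and \cite[Theorem 4.1]{VY}, the integral $\zeta_t=\int_0^tU(-s)J\Phi(s)\ud M(s)$ exists in $Y$, and $\Gamma(\zeta)\le K_1\Lambda$. Since $Ju(t)=PU(t)\zeta_t$, the process $u$ has a continuous version, and $u^*\le K_2\zeta^*$. Here $K_1$ and $K_2$ depend only on $X$ and $S$.

The moment bound now follows from Theorem \ref{main}(1) in $Y$. Let $A$ be the constant of $Y$ and put $z=\lambda/(K_1K_2s)$. By Theorem \ref{main}(2), the probability in question is at most
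\[
\exp\big(-\tfrac12(z-A)_+^2\big)\le\min\big(1,e^{A^2/2}e^{-z^2/4}\big).
\]
Choose $\alpha\in(0,1]$ with $e^{\alpha A^2/2}\le2$. Since $\min(1,y)\le y^\alpha$, the right-hand side is at most $2e^{-\alpha z^2/4}$.
\end{proof}

\appendix
\section{A technical lemma on truncated sums}

The following estimate, of Hoffmann-J\o rgensen type, was used in the proof of Theorem \ref{thm:dec}. As there, $X$ is an $r$-Banach space and $\kappa=2^{1/r}$. Put $a=e^2\kappa^3$ and $\vartheta=1/(2a^r)$.

\begin{lemma}\label{lem:tech}
Let $p\ge1$. Let $\xi_1,\dots,\xi_N$ be independent symmetric $X$-valued random variables whose sum $S$ satisfies $\E\|S\|^p\le1$. Let $U_1,\dots,U_N$ be symmetric Borel subsets of the closed unit ball, and put $S_k'=\sum_{j\le k}\xi_j\one_{U_j}(\xi_j)$. Then
\[
\E\exp(\vartheta p\|S_N'\|^r)\le e^{2p}.
\]
\end{lemma}

\begin{proof}
By symmetry, $2S_N'-S$ has the same law as $S$. Hence $\P(\|S_N'\|>t)\le2\P(\|S\|>2t/\kappa)$. Together with \eqref{eq:levy} this gives
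\begin{align*}
\P\Big(\max_{i<k}\|S_k'-S_i'\|>a\Big)&\le\P\Big(\max_k\|S_k'\|>a/\kappa\Big)\\
&\le4\P(\|S\|>4a/\kappa^3)\le e^{-2p}.
\end{align*}
Let $\tau_0=0$ and $\tau_j=\min\{k>\tau_{j-1}:\|S_k'-S_{\tau_{j-1}}'\|>a\}$. By independence, $\P(\tau_m\le N)\le e^{-2pm}$. If $\tau_m>N$, then $S_N'$ is a sum of at most $m$ blocks, each satisfying $\|\cdot\|^r\le a^r+1\le2a^r$. Thus $\P(\vartheta\|S_N'\|^r>m)\le e^{-2pm}$ for all integers $m\ge0$. Consequently
\[
\E\exp(\vartheta p\|S_N'\|^r)\le\sum_{m\ge0}e^{p(m+1)}e^{-2pm}=\frac{e^p}{1-e^{-p}}\le e^{2p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} E. Bayraktar and F. R. Lim, \emph{Adapted transport inequalities in continuous time}, arXiv:2611.21815.
\bibitem{BY} G. Bod\'o and I. Yaroslavtsev, \emph{Characterizations of the UMD property via tail estimates for tangent processes}, arXiv:2605.09177.
\bibitem{BD} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. 26 (1998).
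\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973).
\bibitem{CK} E. Carlen and P. Kr\'ee, \emph{$L^p$ estimates on iterated stochastic integrals}, Ann. Probab. 19 (1991).
\bibitem{CG} S. Cox and S. Geiss, \emph{On decoupling in Banach spaces}, arXiv:1805.12377.
\bibitem{CV} S. Cox and M. Veraar, \emph{Vector-valued decoupling and the Burkholder--Davis--Gundy inequality}, Illinois J. Math. 55 (2011), 343--375.
\bibitem{Dav} B. Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. 43 (1976).
\bibitem{Fol} H. F\"ollmer, \emph{Time reversal on Wiener space}, Lecture Notes in Math. 1158, Springer, 1986.
\bibitem{Gei} S. Geiss, \emph{$\mathrm{BMO}_\psi$-spaces and applications to extrapolation theory}, Studia Math. 122 (1997).
\bibitem{GLZ} E. Gin\'e, R. Lata\l a and J. Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, High Dimensional Probability II, Birkh\"auser, 2000.
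\bibitem{Hit} P. Hitczenko, \emph{On a domination of sums of random variables by sums of conditionally independent ones}, Ann. Probab. 22 (1994).
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Leh} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).
\bibitem{Mar} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. 24 (1996).
\bibitem{NV} J. van Neerven and M. Veraar, \emph{Maximal estimates for stochastic convolutions in $2$-smooth Banach spaces and applications to stochastic evolution equations}, arXiv:2006.08325.
\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. 35 (2007), 1438--1478.
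\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.
\bibitem{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994).
\bibitem{Sei} J. Seidler, \emph{Exponential estimates for stochastic convolutions in $2$-smooth Banach spaces}, Electron. J. Probab. 15 (2010), 1556--1573.
\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996).
\bibitem{VW} M. Veraar and L. Weis, \emph{A note on maximal estimates for stochastic convolutions}, Czechoslovak Math. J. 61 (2011), 743--758.
\bibitem{VY} M. Veraar and I. Yaroslavtsev, \emph{Cylindrical continuous martingales and stochastic integration in infinite dimensions}, Electron. J. Probab. 21 (2016).
\bibitem{Yar} I. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. 379 (2020); arXiv:1807.05573.
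\end{thebibliography}

\end{document}
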